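\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\p{\partial}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\e{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Bis}{Bisec}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Sharp bounds of curvature on product manifolds]{Sharp bounds of curvature on complex product manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a positive nondecreasing function and let $r$ be the distance from a point. We prove that some product of complex manifolds of positive dimensions carries a complete K\"ahler metric with holomorphic bisectional curvature at most a negative constant and Ricci curvature at least $-G(r)$ if and only if $\int^\infty G^{-1/2}<\infty$. We also find all exponents $\gamma,\delta\ge0$ for which the bounds $\Ric\ge-A(1+r^2)^\gamma$ and $\Bis\le-B(1+r^2)^{-\delta}$ can hold on a product. For negative sectional curvature we prove nonexistence under an exponential lower bound. These results extend two theorems of Tam and Yu and answer their question on the optimal power of decay.
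\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M=X\times Y$ is a product of connected complex manifolds of positive dimensions. Given a complete K\"ahler metric on $M$, we write $r$ for the distance from a fixed point $o$, and $K$, $\Bis$, $\Ric$ for the sectional, holomorphic bisectional and Ricci curvatures. Our starting point is the following result of Tam and Yu \cite{TY}.

\begin{thm}[Tam--Yu]\label{th-TY}
Let $A,B>0$. No complete K\"ahler metric on $M$ satisfies either of the following:
\begin{enumerate}
\item[(i)] $\Ric\ge-A(1+r)^2$ and $\Bis\le-B$;
\item[(ii)] $\Ric\ge-A(1+r^2)^\gamma$, $\Bis\le-B(1+r^2)^{-\delta}$ and $K\le0$, where $\gamma\ge0$, $\delta>0$ and $\gamma+2\delta<1$.
\end{enumerate}
\end{thm}

This extends work of Yang \cite{Yang}, Seshadri \cite{Se} and Seshadri--Zheng \cite{SZ}. An almost Hermitian version with the same exponents is due to Fan--Tam--Yu \cite{FTY}. Some lower bound is needed in (i). Indeed, Broder and Gaussier \cite{BG} recently answered a question of Mok by constructing a complete K\"ahler metric with $\Bis\le-1$ on the polydisc $\D^N$. Their metric comes from the bounded complete holomorphic discs of Jones \cite{Jones}, and no rate of growth is given for its curvature. Our first theorem locates the exact threshold between these two results.

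\begin{thm}\label{th-1}
Let $G$ be a positive nondecreasing function on $[0,\infty)$.
\begin{enumerate}
\item[(i)] If $\int_0^\infty G^{-1/2}=\infty$, then $M$ has no complete K\"ahler metric with $\Ric\ge-G(r)$ and $\Bis\le-B$, for any $B>0$.
\item[(ii)] If $\int_0^\infty G^{-1/2}<\infty$, then for every $N\ge2$ the polydisc $\D^N$ has a complete K\"ahler metric with $\Ric\ge-G(r)$ and $\Bis\le-B$, for some $B>0$.
\end{enumerate}
\end{thm}

For example, the lower bound $-A(1+r^2)\log^a(2+r)$ is impossible for $a\le2$ and possible for $a>2$. Next we remove the hypothesis $K\le0$ from Theorem \ref{th-TY}(ii) and decide every pair of exponents.

\begin{thm}\label{th-2}
Let $\gamma,\delta\ge0$, and consider the conditions
\begin{equation}\label{power}
\Ric\ge-A(1+r^2)^\gamma,\qquad \Bis\le-B(1+r^2)^{-\delta},
\end{equation}
where $A,B>0$.
\begin{enumerate}
\item[(i)] If $\gamma+2\delta<1$, or if $\gamma+2\delta=1$ and $B>\delta\sqrt{2A}$, then no complete K\"ahler metric on $M$ satisfies \eqref{power}.
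\item[(ii)] If $\gamma+2\delta\ge1$ and $(\gamma,\delta)\ne(1,0)$, then for every $N\ge2$ there is a complete K\"ahler metric on $\D^N$ which satisfies \eqref{power} for some $A,B>0$.
\end{enumerate}
\end{thm}

Negative sectional curvature is much more restrictive.

\begin{thm}\label{th-3}
Let $A,B>0$. No complete K\"ahler metric on $M$ satisfies either of the following:
\begin{enumerate}
\item[(i)] $K\le-B(1+r^2)^{-\delta}$ and $\Ric\ge-A\exp(\mu r^{1-\delta})$, where $0\le\delta<1$ and $0\le\mu<2\sqrt B/(1-\delta)$;
\item[(ii)] $K\le-B(1+r^2)^{-1}$ and $\Ric\ge-A(1+r^2)^\gamma$, where $\gamma\ge0$ and $B>(\gamma+1)(\gamma+2)$.
\end{enumerate}
\end{thm}

In particular, $K\le-1$ and $\Ric\ge-Ae^{\mu r}$ are incompatible on a product if $\mu<2$. Seshadri \cite{Se} asked whether the lower bound can be dropped altogether when $K\le-1$. We do not settle that question.

At the end of \cite{TY}, Tam and Yu ask for the optimal power $\delta$ when the Ricci curvature is bounded below, and they place it in $[1/2,1]$. The following examples complete the answer.

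\begin{thm}\label{th-4}
\begin{enumerate}
\item[(i)] For every $\delta>1/2$, the bidisc has a complete K\"ahler metric of bounded curvature with $K\le0$ and $\Bis\le-B(1+r^2)^{-\delta}$ for some $B>0$.
\item[(ii)] For every $\delta>1$, Seshadri's metric $\p\bar\p e^{|z|^2}$ on $\C^N$ \cite{Se}, which is complete and has bounded curvature, satisfies $K\le-B(1+r^2)^{-\delta}$ for some $B>0$.
\end{enumerate}
\end{thm}

Thus the optimal power is $1/2$ for the bisectional curvature, with or without the hypothesis $K\le0$, and it is $1$ for the sectional curvature.

We now describe the methods. For nonexistence in Theorems \ref{th-1} and \ref{th-2} we study, as in \cite{TY}, the length of a fixed tangent vector of $Y$ along $X\times\{q\}$. One barrier function replaces both Yau's Schwarz lemma and the volume estimate used there. The integral in Theorem \ref{th-1} is the one familiar from the Omori--Yau maximum principle; see \cite{Bo}. For existence we take a product of rotationally symmetric discs with prescribed curvature and square its K\"ahler potential. When the potential is bounded, it plays the role of the bounded immersion in \cite{BG}.

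For Theorem \ref{th-3} we construct plurisubharmonic functions with given values on the sphere at infinity. The barriers follow the idea of Anderson--Schoen \cite{AS}, and the curvature conditions are modelled on those of Hsu \cite{Hsu} for harmonic functions. We then adapt the argument by which Remmert and Stein \cite{RS} rule out proper holomorphic maps from a product to a ball.

Theorems \ref{th-1}, \ref{th-2}, \ref{th-3} and \ref{th-4} are proved in Sections 2, 3, 4 and 5, in that order.

\section{Proof of Theorem \ref{th-1}}

We first fix conventions. Put $g_{i\bar j}=g(\p_i,\p_{\bar j})$, $|u|^2=g_{i\bar j}u^i\bar u^j$ and
\begin{equation}\label{curv}
R_{i\bar jk\bar l}=-\p_k\p_{\bar l}g_{i\bar j}+g^{\bar qp}\p_kg_{i\bar q}\,\p_{\bar l}g_{p\bar j}.
\end{equation}
For real unit vectors $U=u+\bar u$ and $V=v+\bar v$,
$$
\Bis(U,V)=\frac{R(u,\bar u,v,\bar v)}{|u|^2|v|^2}=R(U,V,V,U)+R(U,JV,JV,U).
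$$
The Ricci curvature is a sum of bisectional curvatures over a unitary frame. Hence $\Bis\le0$ and $\Ric\ge-G$ imply $\Bis\ge-G$. For a function $f$ and a unit vector $V$ let
$$
Lf(V)=\nabla^2f(V,V)+\nabla^2f(JV,JV).
$$
This is the Laplacian of $f$ on any holomorphic curve tangent to $V$. An inequality for $Lf$ is understood to hold for all unit $V$. An upper (lower) support of $f$ at a point is a $C^2$ function which equals $f$ at that point and is $\ge f$ (respectively $\le f$) nearby. The letters $c,C$ denote positive constants which may change from line to line.

We need four lemmas. The first is a standard comparison estimate.

\begin{lem}\label{lem-comp}
Suppose that a complete K\"ahler manifold has $\Bis\ge-G(r)$, with $G$ positive and nondecreasing. Then at each point other than $o$, the function $r$ has an upper support $\tilde r$ with $|\nabla\tilde r|=1$ and $L\tilde r\le\sqrt{2G(r)}+3/r$ at that point.
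\end{lem}

\begin{proof}
Let $\sigma$ be a minimizing geodesic from $o$ to the point, with length $\ell$ and unit tangent $T$. Take $\tilde r=\ell/3+d(\sigma(\ell/3),\cdot)$. Parametrize the last two thirds of $\sigma$ by $[0,\ell']$, where $\ell'=2\ell/3$, and extend $V$ to a parallel field $E$. Put $a=\sqrt{G(\ell)/2}$ and $f(t)=\sinh(at)/\sinh(a\ell')$. The second variation formula for $fE$ and $fJE$ gives
$$
L\tilde r(V)\le\int_0^{\ell'}\big(2f'^2-f^2\Bis(T,E)\big)\le2a\coth(a\ell')\le2a+\frac2{\ell'}.\qedhere
$$
\end{proof}

\begin{lem}\label{lem-non}
Let $b,G$ be positive $C^1$ functions on $[0,\infty)$ with $b'\le0\le G'$, and put $I(t)=\int_0^tb/\sqrt{2G}$. Suppose that
$$
\lim_{t\to\infty}I(t)=\infty,\qquad\limsup_{t\to\infty}\frac{-\log b(t)}{I(t)}<2.
$$
Then $M$ has no complete K\"ahler metric with $-G(r)\le\Bis\le-b(r)$.
\end{lem}

\begin{proof}
Suppose there is such a metric. Choose $0<\theta<\theta_1<1$ such that $b^{-1/2}\le Ce^{\theta I}$. Let $\chi$ be smooth with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$ and $0\le\chi'\le2$. For $t_0>0$ define
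$$
\Psi(t)=\int_0^t\chi(s/t_0)I'(s)\,ds.
$$
Then $\Psi-I$ is bounded, $\Psi=0$ on $[0,t_0]$, and $\Psi''\le2I'/t_0$ because $I''\le0$. By Lemma \ref{lem-comp}, $\Psi(r)$ has at every point an upper support $\tilde\Psi$ with
$$
L\tilde\Psi\le I'(r)\Big(\sqrt{2G(r)}+\frac5{t_0}\Big)\le b(r)\Big(1+\frac5{t_0\sqrt{2G(0)}}\Big).
$$
Fix $t_0$ so large that $\theta_1L\tilde\Psi\le(1-\e)b(r)$ for some $\e>0$.

Take a coordinate disc $\{|w|\le1\}$ in $Y$ with center $q$, and let $\lambda(x,w)$ be the length of the vector $\p/\p\operatorname{Re}w$. The field $\p/\p w$ is a nowhere zero holomorphic section of $T^{1,0}M$ over $X\times\D$. So \eqref{curv} and the Cauchy--Schwarz inequality give
\begin{equation}\label{loglambda}
\Delta\log\lambda\ge b(r)
\end{equation}
on every holomorphic curve in $X\times\D$, with its induced metric.

Fix $x\in X$. The induced metric on $\{x\}\times\D$ is $\lambda^2|dw|^2$, and the function
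$$
H=\log\lambda+\log(1-|w|^2)-\theta\Psi(r)
$$
has an interior maximum on this disc. At that point, replace $\Psi(r)$ by $\tilde\Psi$ and take the Laplacian. By \eqref{loglambda},
$$
0\ge\e\,b(r)-\frac4{\lambda^2(1-|w|^2)^2}.
$$
Thus the maximum of $e^H$ is at most $2\e^{-1/2}\sup(b^{-1/2}e^{-\theta\Psi})$, which is finite and independent of $x$. Taking $w=0$, we obtain
$$
\log\lambda\le\theta\Psi(r)+C\quad\text{on }X\times\{q\}.
$$
Now $X\times\{q\}$ is closed in $M$, the function $\Psi(r)$ is proper, and $\theta_1>\theta$. Hence $\log\lambda-\theta_1\Psi(r)$ attains its maximum on $X\times\{q\}$. On a holomorphic curve in $X\times\{q\}$ through the maximum point, \eqref{loglambda} gives $0\ge\e\,b(r)$. This is a contradiction.
\end{proof}

We turn to the construction. Let $k$ be a smooth positive nondecreasing function on $[0,\infty)$ which is constant near $0$. Solve $h''=k^2h$ with $h(0)=0$, $h'(0)=1$. Let $\Sigma$ be the plane with the complete metric $d\rho^2+h(\rho)^2d\vartheta^2$, whose curvature is $-k(\rho)^2$. Since $\int^\infty1/h<\infty$, the coordinate $\exp(-\int_\rho^\infty1/h+\sqrt{-1}\,\vartheta)$ identifies $\Sigma$ conformally with $\D$. Define a radial function $\phi_0$ by
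$$
\phi_0(0)=0,\qquad\phi_0'(\rho)=\frac2{h(\rho)}\int_0^\rho h.
$$
Near the origin $\phi_0=4k^{-2}\log\cosh(k\rho/2)$, so $\phi_0$ is smooth. Also $\Delta\phi_0=2$, which says that $\phi_0$ is a K\"ahler potential for $\Sigma$.

\begin{lem}\label{lem-disc}
We have $|\nabla\phi_0|\le\pi/k(0)$, $|\nabla^2\phi_0|\le Ck(\rho)$ and
$$
\phi_0(\rho)\le\pi\int_0^\rho\frac{ds}{k(s)}.
$$
Moreover, $\phi_0'(\rho)\ge1/(k(\rho)+1)$ for $\rho\ge2$.
\end{lem}

\begin{proof}
Since $k$ is nondecreasing and $h'\ge0$, Sturm comparison gives
$$
h(t)\ge h(s)\cosh\big(k(s)(t-s)\big)\quad(t\ge s),\qquad\frac{h'}h(\rho)\le k(\rho)+\frac1\rho.
$$
Recall that $\int_0^\infty dt/\cosh t=\pi/2$. The first inequality, with $k(s)\ge k(0)$, yields $\phi_0'\le\pi/k(0)$. It also yields
$$
\phi_0(\rho)=2\int_0^\rho\int_s^\rho\frac{h(s)}{h(t)}\,dt\,ds\le\pi\int_0^\rho\frac{ds}{k(s)}.
$$
The eigenvalues of $\nabla^2\phi_0$ are $\phi_0'h'/h$ and $2-\phi_0'h'/h$. As $\phi_0'\le2\rho$, we have $0\le\phi_0'h'/h\le2+\pi k(\rho)/k(0)$, which bounds the Hessian. Finally, if $\rho\ge2$, then $h'/h\le k(\rho)+1$ on $[\rho-1,\rho]$. Therefore
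$$
\phi_0'(\rho)\ge2\int_0^1e^{-(k(\rho)+1)s}\,ds\ge\frac1{k(\rho)+1}.\qedhere
$$
\end{proof}

Let $g_0$ be the product metric on $\Sigma^N=\D^N$, and let $o$ be the origin. Write $\rho_1,\dots,\rho_N$ for the radial functions of the factors, and from now on put $\rho=\max_i\rho_i$. Set
$$
\phi=c_0+\sum_{i=1}^N\phi_0(\rho_i).
$$
By Lemma \ref{lem-disc} we can choose $c_0\ge1$ so large that $|\p\phi|_{g_0}^2\le\phi/16$.

\begin{lem}\label{lem-square}
The K\"ahler metric $g_{i\bar j}=\p_i\p_{\bar j}(\phi^2/2)$ on $\D^N$ satisfies $\phi g_0\le g\le2\phi g_0$, so it is complete. Its curvature satisfies
$$
-\frac{Ck(\rho)^2}{\phi}\le\Bis\le-\frac1{8\phi^2}.
$$
\end{lem}

\begin{proof}
Put $\Phi=\phi^2/2$ and use holomorphic normal coordinates for $g_0$ at a point. There $\phi_{i\bar j}=\delta_{ij}$, $\phi_{ik\bar j}=0$ and $\phi_{ik\bar j\bar l}=-R^0_{i\bar jk\bar l}$, where $R^0$ is the curvature of $g_0$. Hence
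\begin{align*}
\Phi_{i\bar j}&=\phi\delta_{ij}+\phi_i\phi_{\bar j},\\
\Phi_{ik\bar j}&=\phi_k\delta_{ij}+\phi_i\delta_{kj}+\phi_{ik}\phi_{\bar j},\\
\Phi_{ik\bar j\bar l}&=-\phi R^0_{i\bar jk\bar l}+\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}+\phi_{ik}\phi_{\bar j\bar l}.
\end{align*}
The first line gives the bounds on $g$. Let $u,v$ be $(1,0)$-vectors of $g_0$-length one, and put $\phi_{uv}=\phi_{ik}u^iv^k$. By \eqref{curv},
$$
-R(u,\bar u,v,\bar v)=-\phi R^0(u,\bar u,v,\bar v)+1+|\langle u,v\rangle_{g_0}|^2+|\phi_{uv}|^2-E,
$$
where $E$ is the squared $g$-norm of the covector $\Phi_{ik\bar j}u^iv^k$. Since $g\ge\phi g_0$,
$$
0\le E\le\frac{|\p\phi|_{g_0}^2}{\phi}\big(2+|\phi_{uv}|\big)^2\le\frac12+\frac18|\phi_{uv}|^2.
$$
We have $0\le-R^0(u,\bar u,v,\bar v)\le k(\rho)^2$, and $|\phi_{uv}|\le Ck(\rho)$ by Lemma \ref{lem-disc}. It follows that
$$
\frac12\le-R(u,\bar u,v,\bar v)\le C\phi\,k(\rho)^2.
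$$
Dividing by $|u|_g^2|v|_g^2\in[\phi^2,4\phi^2]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-1}]
Extend $G$ by $G(0)$ to the negative axis. Let $\zeta\ge0$ be a smooth function supported in $[0,1]$ with integral one.

(i) The function $\hat G(t)=\int G(t+s)\zeta(s)\,ds$ is smooth and nondecreasing, and $G(t)\le\hat G(t)\le G(t+1)$. Thus $\int_0^\infty\hat G^{-1/2}=\infty$, and Lemma \ref{lem-non} applies to $\hat G$ and $b\equiv B$.

(ii) Let $k(t)=\int\sqrt{G(t-1-s)}\,\zeta(s)\,ds$. This function is smooth, nondecreasing and constant on $[0,1]$, and $G(t-2)\le k(t)^2\le G(t)$. Hence $\int_0^\infty1/k<\infty$, and $\phi$ is bounded by Lemma \ref{lem-disc}. The metric $g$ of Lemma \ref{lem-square} has $g\ge g_0$, so $r\ge\rho$. Therefore $\Bis\le-c$ and $\Ric\ge-C_1G(r)$ for some $C_1\ge1$. Replacing $g$ by $C_1g$ divides the curvatures by $C_1$ and does not decrease $r$. So $C_1g$ is the required metric.
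\end{proof}

\section{Proof of Theorem \ref{th-2}}

The main point is to construct metrics on the line $\gamma+2\delta=1$. We keep the notation of Lemma \ref{lem-square}.

\begin{lem}\label{lem-critical}
Let $0\le\gamma<1$ and $\delta=(1-\gamma)/2$. Put $a=(1+3\gamma)/(3+\gamma)$, and choose $k$ with $c(1+t)^a\le k(t)\le C(1+t)^a$. Then the metric of Lemma \ref{lem-square} satisfies \eqref{power} for some $A,B>0$.
\end{lem}

\begin{proof}
We have $1/3\le a<1$, so Lemma \ref{lem-disc} gives
$$
c(1+\rho)^{1-a}\le\phi\le C(1+\rho)^{1-a}.
$$
The function $\rho$ is $1$-Lipschitz for $g_0$, and $g\ge\phi g_0$. Hence $r\ge c\int_0^\rho(1+s)^{(1-a)/2}\,ds$, and so
$$
1+\rho\le C(1+r)^{2/(3-a)}.
$$
Our choice of $a$ gives $(3a-1)/(3-a)=\gamma$ and $2(1-a)/(3-a)=\delta$. Therefore
\begin{gather*}
\frac{k(\rho)^2}\phi\le C(1+\rho)^{3a-1}\le C(1+r)^{2\gamma},\\
\phi^2\le C(1+\rho)^{2(1-a)}\le C(1+r)^{2\delta}.
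\end{gather*}
Now \eqref{power} follows from Lemma \ref{lem-square}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-2}]
(i) Take $G=A(1+t^2)^\gamma$ and $b=B(1+t^2)^{-\delta}$ in Lemma \ref{lem-non}. As $t\to\infty$,
$$
I'(t)\sim\frac B{\sqrt{2A}}\,t^{-\gamma-2\delta},\qquad-\log b(t)=2\delta\log t+O(1).
$$
Thus $I\to\infty$. The ratio $-\log b/I$ tends to $0$ if $\gamma+2\delta<1$, and to $2\delta\sqrt{2A}/B$ if $\gamma+2\delta=1$. In both cases the lemma applies.

(ii) If $\gamma>1$, use Theorem \ref{th-1}(ii) with $G=(1+t^2)^\gamma$. Otherwise $\delta>0$. Put $\gamma'=\max(0,1-2\delta)$ and $\delta'=(1-\gamma')/2$. Then $\gamma'<1$, $\gamma'\le\gamma$ and $\delta'\le\delta$. The metric given by Lemma \ref{lem-critical} for $(\gamma',\delta')$ satisfies \eqref{power}.
\end{proof}

\section{Proof of Theorem \ref{th-3}}

Let $b$ be positive, continuous and nonincreasing on $[0,\infty)$, and let $G$ be positive, $C^1$ and nondecreasing. In this section $h$ is the solution of $h''=bh$ with $h(0)=0$, $h'(0)=1$, and $\kappa=h'/h$. Sturm comparison gives $\kappa\ge\sqrt b$. Hence $\kappa'=b-\kappa^2\le0$, and
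\begin{equation}\label{shift}
h(t+s)\le e^{\kappa(t)s}h(t)\qquad(t>0,\ s\ge0).
\end{equation}
We shall prove nonexistence under the condition
\begin{equation}\label{integral}
\int_1^\infty\frac1{h(t)}\int_0^t\sqrt{G(s)}\,ds\,dt<\infty.
\end{equation}

On a complete simply connected manifold with $K\le0$, let $S$ be the unit sphere of the tangent space at $o$. For $z\ne o$ put $\Theta(z)=\exp_o^{-1}(z)/r(z)\in S$.

\begin{lem}\label{lem-psh}
Consider a complete simply connected K\"ahler manifold with $-G(r)\le K\le-b(r)$, and assume \eqref{integral}. For every $1$-Lipschitz function $\varphi$ on $S$, there is a continuous plurisubharmonic function $P$ on the manifold such that $P-\varphi\circ\Theta\to0$ as $r\to\infty$.
\end{lem}

\begin{proof}
The Rauch and Hessian comparison theorems \cite{GW} give
$$
|d\Theta|\le\frac1{h(r)},\qquad\nabla^2r\ge\kappa(r)(g-dr\otimes dr).
$$
Put $m(t)=\sqrt{G(t+1)}$. By \eqref{shift}, condition \eqref{integral} still holds with $m$ in place of $\sqrt G$. Also, \eqref{shift} gives $\int_t^\infty1/h\ge1/h'(t)$, so $\int_1^\infty m/h'<\infty$ by Fubini's theorem. We may therefore define a negative increasing $C^2$ function $\psi$ on $[1,\infty)$ by
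$$
\psi(\infty)=0,\qquad\psi'(t)=\frac1{h(t)}\int_0^tm+\frac{m(t)}{h'(t)}.
$$
Clearly $\kappa\psi'\ge m/h$. Since $h\psi'=\int_0^tm+m/\kappa$ and $m/\kappa$ is nondecreasing, we also have $\psi''+\kappa\psi'\ge m/h$. For a unit vector $V$ let $\alpha=dr(V)^2+dr(JV)^2\in[0,1]$. Then
\begin{equation}\label{Lpsi}
L(\psi(r))(V)\ge\alpha(\psi''+\kappa\psi')+2(1-\alpha)\kappa\psi'\ge\frac{m(r)}{h(r)}.
\end{equation}

Next we regularize $F=\varphi\circ\Theta$. For $r(p)\ge2$ put $\ell(p)=1/h(r(p)-1)$, so that $|F(z)-F(p)|\le\ell(p)d(z,p)$ when $d(z,p)\le1$. For $r(z)\ge3$ define
$$
F^*(z)=\max_{d(z,p)\le1}\big(F(p)-2\ell(p)d(z,p)^2\big).
$$
The expression being maximized is at most $F(z)+\ell(p)(d-2d^2)$, where $d=d(z,p)$, and it equals $F(z)$ at $p=z$. So every maximizer has $d\le1/2$. It follows that $F^*$ is continuous and that
$$
F\le F^*\le F+\frac1{8h(r-2)}.
$$
If $r(z)>3$ and $p$ is a maximizer for $z$, then $F(p)-2\ell(p)d(\cdot,p)^2$ is a lower support of $F^*$ at $z$. On the geodesic from $p$ to $z$ we have $K\ge-m(r(z))^2$. Thus $\nabla^2d(\cdot,p)^2\le2(1+m(r))g$ at $z$. By \eqref{shift} and $m\ge m(0)>0$, at $z$ the support satisfies
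$$
L\big(F(p)-2\ell(p)d(\cdot,p)^2\big)\ge-\frac{8(1+m(r))}{h(r-2)}\ge-C_1\frac{m(r)}{h(r)},
$$
with $C_1$ independent of $z$.

Take $C_2\ge C_1$ and put $P_0=F^*+C_2\psi(r)$. By \eqref{Lpsi}, at each point of $\{r>3\}$ the continuous function $P_0$ has a lower support with $L\ge0$. So $P_0$ is plurisubharmonic there. Fix a constant $a<\min\varphi$, and increase $C_2$ until $P_0<a$ on $\{3\le r\le4\}$. The function equal to $\max(P_0,a)$ on $\{r>3\}$ and to $a$ elsewhere has the required properties.
\end{proof}

\begin{lem}\label{lem-RS}
If \eqref{integral} holds, then $M=X\times Y$ has no complete K\"ahler metric with $K\le-b(r)$ and $\Ric\ge-G(r)$.
\end{lem}

\begin{proof}
Suppose there is such a metric. The universal cover of $M$ is again a product. Passing to it does not decrease $r$, so the curvature bounds are preserved. We may thus assume that $M$ is simply connected. As $K\le0$, we have $K\ge-G(r)$, and Lemma \ref{lem-psh} applies. Since $r^2$ is strictly plurisubharmonic, $X$ and $Y$ are noncompact. For $\xi\in S$, let $P_\xi^+$ and $P_\xi^-$ be the functions given by Lemma \ref{lem-psh} for $\varphi=|\cdot-\xi|$ and $\varphi=-|\cdot-\xi|$.

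We claim that for all $y,y'\in Y$,
\begin{equation}\label{claim}
|\Theta(x,y)-\Theta(x,y')|\to0\quad\text{as }x\to\infty\text{ in }X.
\end{equation}
Let $x_j\to\infty$ and $\xi\in S$, and put $F_j(y)=|\Theta(x_j,y)-\xi|$. By compactness of $S$, it suffices to show that the set $Z=\{y:F_j(y)\to0\}$ is either empty or all of $Y$.

The functions $P_\xi^\pm(x_j,\cdot)$ are plurisubharmonic and equal $\pm F_j+o(1)$, locally uniformly on $Y$. Let $D\Subset Y$ be a coordinate ball whose center lies in $Z$. The mean value inequality for $P_\xi^-$ on $D$ shows that $\int_DF_j\to0$. The mean value inequality for $P_\xi^+$ on balls contained in $D$ then shows that $D\subset Z$. Hence $Z$ is open and closed, which proves \eqref{claim}. The same statement holds with $X$ and $Y$ exchanged.

Now choose $y_j\to\infty$ in $Y$ such that $\Theta(x,y_j)$ converges to some $\eta\in S$ for one $x$. By the claim, this holds for every $x$. For fixed $y$ and $j$, the function
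$$
x\mapsto P_\eta^+(x,y)+P_\eta^-(x,y_j)
$$
is plurisubharmonic on $X$, and it tends to $0$ at infinity by \eqref{claim}. By the maximum principle it is nonpositive. Fix $x$ and let $j\to\infty$. Since $P_\eta^-(x,y_j)\to0$, we get $P_\eta^+(x,y)\le0$. Thus $P_\eta^+\le0$ on $M$. But $P_\eta^+\to2$ along the geodesic ray from $o$ in the direction $-\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-3}]
By Lemma \ref{lem-RS}, we only have to check \eqref{integral}.

(i) Take $b=B(1+t^2)^{-\delta}$ and $G=A\exp(\mu(1+t)^{1-\delta})$. From $\kappa\ge\sqrt b\ge\sqrt B(1+t)^{-\delta}$ we get
$$
h(t)\ge c\exp\Big(\frac{\sqrt B}{1-\delta}(1+t)^{1-\delta}\Big)\qquad(t\ge1).
$$
Since $\int_0^t\sqrt G\le t\sqrt{G(t)}$ and $\mu/2<\sqrt B/(1-\delta)$, condition \eqref{integral} holds.

(ii) Take $b=B(1+t^2)^{-1}$ and $G=A(1+t^2)^\gamma$. Choose $a>\gamma+2$ with $a(a-1)<B$. For large $t$ we have $h''\ge a(a-1)t^{-2}h$, and comparison gives $h\ge ct^a$. Also $\int_0^t\sqrt G\le Ct^{\gamma+1}$ for $t\ge1$. So \eqref{integral} holds again.
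\end{proof}

\section{Proof of Theorem \ref{th-4}}

For $U=u+\bar u$ and $V=v+\bar v$, we use the standard formula
\begin{equation}\label{sec}
R(U,V,V,U)=R_{i\bar jk\bar l}\,\xi^{ij}\xi^{kl},\qquad\xi^{ij}=\sqrt{-1}\,(u^i\bar v^j-v^i\bar u^j).
\end{equation}
The matrix $\xi$ is Hermitian.

Regard the bidisc as $\{x_1>0,\ x_2>0\}\subset\C^2$, where $x_j=\operatorname{Re}z_j$. Let $\Phi(x_1,x_2)$ have positive definite Hessian, and let subscripts on $\Phi$ denote real derivatives. Then $g_{i\bar j}=\Phi_{ij}$ is a K\"ahler metric. By \eqref{curv},
$$
R_{i\bar jk\bar l}=-\frac14T_{ijkl},\qquad T_{ijkl}=\Phi_{ijkl}-\Phi^{pq}\Phi_{ikp}\Phi_{jlq}.
$$

\begin{lem}\label{lem-sym}
If the functions $\Phi_{ij}$ are homogeneous of degree $-2$, then $T$ is symmetric in all four indices.
\end{lem}

\begin{proof}
The tensor $T$ is unchanged when we exchange $i$ with $k$, or $j$ with $l$, or the pair $(i,k)$ with $(j,l)$. In dimension two it only remains to prove that $T_{1122}=T_{1212}$. Let $\langle\cdot,\cdot\rangle$ be the inner product $\Phi_{ij}$ on $\R^2$. Put $\Gamma(a,b)^q=\Phi^{pq}\Phi_{ikp}a^ib^k$ and
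$$
W(a,b)=\langle\Gamma(a,a),\Gamma(b,b)\rangle-|\Gamma(a,b)|^2.
$$
Then $T_{1122}-T_{1212}=W(e_1,e_2)$, and $W(a,b)=\det(a,b)^2\,W(e_1,e_2)$. For the position vector $x$, Euler's identity gives $\Gamma(x,b)=-2b$. Since $\Phi_{ijk}$ is symmetric,
$$
W(x,b)=-2\langle b,\Gamma(x,b)\rangle-4|b|^2=0
$$
for every $b$. Hence $W(e_1,e_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-4}]
(i) Let $\tau(s)=(s_0^2+s^2)^{-\delta}$, with $s_0\ge1$ so large that $|\tau'|\le\tau$ and $|\tau''|\le\tau/2$. Choose $f$ with $f''=-\tau$. Because $\delta>1/2$, the derivative $f'$ is bounded. For small $\e>0$ put
$$
\Phi=-\log x_1-\log x_2+\e f(s),\qquad s=\log(x_1/x_2).
$$
At a given point, rescale each coordinate by a positive constant so that $x_1=x_2=1$ there. With $D=d/ds$ and $p_m(D)=D(D-1)\cdots(D-m+1)$, the derivatives at that point are
$$
\p_{x_1}^m\p_{x_2}^nf=p_m(D)\,p_n(-D)f.
$$
For $1\le m+n\le4$ they are uniformly bounded. If $m,n\ge1$, the operator is divisible by $D^2$, so they are $O(\tau)$. Moreover,
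$$
\p_{x_1}^2\p_{x_2}^2f=(D^2-1)f''=\tau-\tau''\ge\tau/2.
$$
In particular $\Phi_{ij}=\delta_{ij}+O(\e)$. For small $\e$, the metric $g$ is therefore uniformly equivalent to the product of the Poincar\'e metrics. So it is complete, and $|s|\le Cr$ if $o=(1,1)$.

The same estimates show that the curvature is bounded. They also give $\Phi_{12p}=O(\e\tau)$ for $p=1,2$, and hence, for small $\e$,
\begin{gather*}
T_{1111},\,T_{2222}=2+O(\e),\qquad T_{1112},\,T_{1122},\,T_{1222}=O(\e\tau),\\
T_{1122}=\Phi_{1122}-\Phi^{pq}\Phi_{12p}\Phi_{12q}\ge\frac{\e\tau}2-C\e^2\tau^2\ge\frac{\e\tau}3.
\end{gather*}
By Lemma \ref{lem-sym}, $T$ is totally symmetric. For a complex symmetric matrix $\zeta$ put $Q(\zeta)=T_{ijkl}\zeta^{ij}\overline{\zeta^{kl}}$. In the variables $(\zeta^{11},2\zeta^{12},\zeta^{22})$, this Hermitian form has the matrix
$$
\begin{pmatrix}
T_{1111}&T_{1112}&T_{1122}\\
T_{1112}&T_{1122}&T_{1222}\\
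T_{1122}&T_{1222}&T_{2222}
\end{pmatrix}.
$$
Its off-diagonal entries are $O(\e\tau)$. By the Cauchy--Schwarz inequality, it is at least $\operatorname{diag}(1,\e\tau/4,1)$ when $\e$ is small. Fix such an $\e$. Then $Q(\zeta)\ge c\tau|\zeta|^2$.

The symmetric part of the Hermitian matrix $\xi$ is $\operatorname{Re}\xi$. Hence \eqref{sec} gives
$$
R(U,V,V,U)=-\tfrac14Q(\operatorname{Re}\xi)\le0.
$$
Next take $\zeta^{ik}=(u^iv^k+v^iu^k)/2$. In the Euclidean norms $|\zeta|^2\ge|u|^2|v|^2/2$, and so
$$
R(u,\bar u,v,\bar v)=-\tfrac14Q(\zeta)\le-c\tau|u|^2|v|^2.
$$
Since $|s|\le Cr$, we conclude that $\Bis\le-B(1+r^2)^{-\delta}$ for some $B>0$.

(ii) Put $t=|z|^2$ and let $o=0$. The metric is $g_{i\bar j}=e^t(\delta_{ij}+\bar z_iz_j)$. Computing \eqref{curv} at $(\sqrt t,0,\dots,0)$ and using unitary invariance, we find
$$
-R_{i\bar jk\bar l}=e^t\Big(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}+\frac{\bar z_iz_j\bar z_kz_l}{1+t}\Big).
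$$
The tensor $-(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$ is the curvature tensor of complex hyperbolic space, so its sectional curvatures are at most $-c$. In \eqref{sec}, the last term contributes a multiple of the square of the real number $\xi^{ij}\bar z_iz_j$, with the same sign. The eigenvalues of $g_{i\bar j}$ lie between $e^t$ and $e^t(1+t)$. Therefore
$$
-Ce^{-t}(1+t)\le K\le-ce^{-t}(1+t)^{-2}.
$$
Finally,
$$
r=\sqrt2\int_0^{\sqrt t}e^{s^2/2}\sqrt{1+s^2}\,ds\ge e^{t/2}-1.
$$
Thus the metric is complete, and $(1+r^2)^{-\delta}\le Ce^{-\delta t}$. For $\delta>1$ this is at most $Ce^{-t}(1+t)^{-2}$, which finishes the proof.
\end{proof}

\begin{rem}
The following cases are not decided here.

(a) Seshadri's question remains open: can a product carry a complete K\"ahler metric with $K\le-1$? By Theorem \ref{th-3}, such a metric would violate every bound $\Ric\ge-Ae^{\mu r}$ with $\mu<2$. The proof of Lemma \ref{lem-psh} needs a lower bound, and Ancona \cite{An} showed that without one the Dirichlet problem at infinity for harmonic functions can fail.

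(b) The metrics of Theorems \ref{th-1} and \ref{th-2} are not claimed to have $K\le0$. If that hypothesis is added to \eqref{power}, existence is left open for $(1-\gamma)/2\le\delta\le1/2$, apart from the cases excluded by Theorem \ref{th-2}(i).

(c) We do not claim that the constants $\delta\sqrt{2A}$ and $(\gamma+1)(\gamma+2)$ in the borderline cases of Theorems \ref{th-2} and \ref{th-3} are best possible.
\end{rem}

\end{document}
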